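\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Rc}{\mathring{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}

\title[A gap theorem for shrinking Ricci solitons]{A gap theorem for the self-dual Weyl tensor of four-dimensional gradient shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Ribeiro and Zhou classified the four-dimensional complete gradient shrinking Ricci solitons that satisfy a pointwise inequality for the self-dual Weyl tensor $W^+$. We show that their classification persists when the inequality is assumed only in the mean and is allowed to fail by $\varepsilon|\Rc|^2$, where $\varepsilon>0$ depends only on a lower bound for the entropy. In particular, their constant $1/2$ can be lowered, and a soliton with small $W^+$ is half conformally flat. We also place their inequality in an explicit two-parameter family of conditions that need no entropy bound. Examples show that neither $1/2$ nor the least constant of this family can be lowered for all orbifolds.
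\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient shrinking Ricci soliton}, or \emph{shrinker}, is a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
\begin{equation}\label{soliton}
Ric+\nabla^2f=\tfrac12 g.
\end{equation}
We normalize $f$ by $R+|\nabla f|^2=f$. The \emph{entropy} of the shrinker is then the finite number
$$\mu=\log\int_M(4\pi)^{-n/2}e^{-f}dV_g.$$
Shrinkers model the singularities of the Ricci flow. They are classified in dimensions two and three, but not in dimension four.

On an oriented four-manifold the Weyl tensor splits as $W^+\oplus W^-$, and conditions on one half alone can determine the soliton. Chen and Wang \cite{CW} classified the shrinkers with $W^+=0$, and Wu, Wu and Wylie \cite{WWW} those with $\delta W^+=0$. Write
$$\Q=\langle(\Rc\odot\Rc)^+,W^+\rangle,$$
where $\Rc$ is the traceless Ricci tensor and $\odot$ the Kulkarni--Nomizu product. H.-D. Cao, Ribeiro and Zhou \cite[Theorem 1]{CRZ} proved that a shrinker with
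\begin{equation}\label{crz}
|W^+|^2-\sqrt6\,|W^+|^3\ge\tfrac12\Q
\end{equation}
is Einstein or a finite quotient of $\mathbb R^4$, $\mathbb S^3\times\mathbb R$ or $\mathbb S^2\times\mathbb R^2$.

Several variants have appeared since. X. Cao, Ribeiro and Tran \cite{CRT} found the sharp bound for $\Q$ in terms of $|\Rc|$ and $|W^+|$. They and X. Cao, Ribeiro and Wondo \cite{CRW} also gave pinching conditions that lead to a local K\"ahler structure. Belo \cite{Belo} treated $\rho$-Einstein solitons. Integral conditions on $W^+$, each paired with a second curvature assumption, were studied by J.-Y. Wu \cite{JW} and by X. Cao and J.-Y. Wu \cite{CaoWu}. The pointwise conditions of \cite{CRZ,CRT,CRW} all hold with equality on $\mathbb S^2\times\mathbb R^2$, so they give no information when they fail by a small amount.

Our main result goes beyond this borderline. Throughout, an assumption $\int\Psi\,e^{-f}dV_g\ge0$ includes the integrability of the negative part of $\Psi$. Thus it always holds when $\Psi\ge0$.

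\begin{theorem}\label{thmA}
For every $\Lambda>0$ there is $\varepsilon=\varepsilon(\Lambda)\in(0,\frac15)$ with the following property. Let $(M^4,g,f)$ be an oriented shrinker with $\mu\ge-\Lambda$ and
\begin{equation}\label{hyp}
\int_M\Big(|W^+|^2-18\det W^+-\tfrac12\Q+\varepsilon|\Rc|^2\Big)e^{-f}dV_g\ge0.
\end{equation}
Then $\nabla W^+=0$, and $(M^4,g)$ is either
\begin{enumerate}
\item[(i)] Einstein, namely $\mathbb S^4$, $\mathbb{CP}^2$ or locally K\"ahler--Einstein, or
\item[(ii)] a finite quotient of $\mathbb R^4$, $\mathbb S^3\times\mathbb R$ or $\mathbb S^2\times\mathbb R^2$.
\end{enumerate}
\end{theorem}

Since $18\det W^+\le\sqrt6|W^+|^3$, condition \eqref{crz} implies \eqref{hyp}. No bound on the curvature is assumed. Reversing the orientation gives the corresponding statement for $W^-$, here and below.

\begin{corollary}\label{cor}
Let $(M^4,g,f)$ be an oriented shrinker with $\mu\ge-\Lambda$, and let $\varepsilon=\varepsilon(\Lambda)$. The conclusion of Theorem \ref{thmA} holds under any one of the following pointwise conditions:
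\begin{enumerate}
\item[(a)] $|W^+|^2-\sqrt6|W^+|^3\ge\frac12\Q-\varepsilon|\Rc|^2$;
\item[(b)] $|W^+|^2-\sqrt6|W^+|^3\ge(\frac12-\varepsilon)\Q$;
\item[(c)] $|W^+|\le\varepsilon$.
\end{enumerate}
In case {\rm(c)}, $W^+\equiv0$.
\end{corollary}

\begin{remark}
Both cylinders satisfy (a) strictly. Part (c) is a gap version of the theorem of Chen and Wang, with no assumption on $W^-$ or on the Ricci tensor.
\end{remark}

\begin{remark}
The proof is by compactness. Limits of shrinkers are orbifolds \cite{HM1,HM2}, and the main task is to rule out orbifold points. We do this by applying an obstruction of Fine \cite{Fine} to the conformal metric $e^{-f}g$. Related obstructions are due to Biquard \cite{Biq} and Deruelle and Ozuch \cite{DO}, and flat cones were excluded as limits, under other assumptions, by Li and Wang \cite{LW1}. Smooth limits are handled by known rigidity theorems. K\"ahler--Einstein limits need a different argument, since they may be singular and need not be isolated.
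\end{remark}

Our second result has explicit constants and involves no entropy bound.

\begin{theorem}\label{thmB}
Suppose that $(\gamma,\theta)$ equals $(1,1)$ or $(0,\frac35)$, or that
$$\theta>\tfrac35\quad\text{and}\quad\gamma^2(3\theta-1)<\theta(5\theta-3).$$
Let $(M^4,g,f)$ be an oriented shrinker with
\begin{equation}\label{hypB}
\int_M\Big[\Big(\gamma+(1-\gamma)\frac R2\Big)|W^+|^2-18\det W^+-\frac\theta2\Q\Big]e^{-f}dV_g\ge0.
\end{equation}
Then the conclusion of Theorem \ref{thmA} holds. If $(\gamma,\theta)\ne(1,1)$, then moreover $g$ is Einstein or $W^+\equiv0$.
\end{theorem}

The case $(1,1)$ contains \cite[Theorem 1]{CRZ}. The case $(0,\frac35)$ covers the scale-invariant condition
$$R|W^+|^2-36\det W^+\ge\tfrac35\Q.$$

\begin{remark}\label{sharp}
One would like $\varepsilon$ to be explicit and independent of $\Lambda$. We do not prove this, and we do not know whether it is true for manifolds. It is false for orbifolds: for every $\varepsilon>0$, Example \ref{ex1} gives orbifold shrinkers with $\nabla W^+\ne0$ that satisfy (a) and (b), and Example \ref{ex2} does the same for (c). So no argument that is also valid on orbifolds, such as that of \cite{CRZ}, can lower the constant $\frac12$. Likewise, Example \ref{ex2} shows that the bound $\theta\ge\frac35$ in Theorem \ref{thmB} is optimal for orbifolds. For manifolds, the soliton of Feldman, Ilmanen and Knopf \cite{FIK} shows that the constant in (b) cannot in general be lowered to $(\sqrt2-1)/2$.
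\end{remark}

Section \ref{back} contains the identities and known theorems that we use, together with the two examples. Theorem \ref{thmA} and Corollary \ref{cor} are proved in Section \ref{secA}, and Theorem \ref{thmB} in Section \ref{secB}.

\section{Background}\label{back}

Let $(M^4,g)$ be oriented. We regard $W^+$ as a trace-free symmetric endomorphism of $\Lambda^+$ with eigenvalues $w_1,w_2,w_3$, and write $w=|W^+|=(\sum w_a^2)^{1/2}$. Then
\begin{equation}\label{alg}
|w_a|\le\sqrt{\tfrac23}\,w,\qquad 18\det W^+\le\sqrt6\,w^3,\qquad \Q\le\tfrac{\sqrt6}{3}|\Rc|^2w;
\end{equation}
see \cite{CRZ} for the first two inequalities and \cite{CRT} for the third. A K\"ahler metric with its complex orientation has $W^+=\frac R{12}\operatorname{diag}(2,-1,-1)$. If $W^+$ is parallel and nonzero, then it has a simple eigenvalue whose eigenline is parallel, so $g$ is locally K\"ahler.

An orthonormal frame of $\Lambda^+$ determines almost complex structures $J_1,J_2,J_3$, ordered so that $J_1J_2=J_3$. An element $S$ of $TM\otimes S^2_0\Lambda^+$ is a symmetric trace-free matrix $(S_{ab})$ of tangent vectors. Put
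$$(\D S)_a=\sum_bJ_bS_{ab},$$
and write $S=S_0+S_1$ with $S_0\in\ker\D$ and $S_1\perp\ker\D$. Up to a constant factor, $\D\nabla W^+$ is $\delta W^+$. The next lemma is classical. It is the algebra behind the refined Kato inequality of \cite{GL} and the Weitzenb\"ock formula of \cite{Der}.

\begin{lemma}\label{lemD}
\begin{enumerate}
\item $\langle\D S,\D S'\rangle=\frac52\langle S_1,S_1'\rangle$ for all $S,S'$.
\item If $\xi=v\otimes W^+$, then $|\xi_0|^2=\frac35|\xi|^2$ and $|\xi_1|^2=\frac25|\xi|^2$.
\item Let $S=\nabla W^+$, and define $Z$ by $\langle Z,v\rangle=\langle S_0-\frac32S_1,v\otimes W^+\rangle$. Then
\begin{equation}\label{divZ}
\dv Z=|S_0|^2-\tfrac32|S_1|^2+\tfrac R2w^2-18\det W^+.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $V=\D S$, then $\sum_aJ_aV_a=0$. Hence $(\D^*V)_{ab}=-\frac12(J_aV_b+J_bV_a)$ and $\D\D^*V=\frac52V$. This proves (1), and (2) follows since $|\D\xi|^2=|\xi|^2$. By (1),
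$$\langle Z,v\rangle=\langle S,v\otimes W^+\rangle-\langle\D S,\D(v\otimes W^+)\rangle=-\sum_a\sum_{b\ne c}W^+_{ac}\langle J_bS_{ab},J_cv\rangle.$$
In $\dv Z$, the terms quadratic in $S$ add up to $|S|^2-|\D S|^2$. For $b\ne c$ the form $\langle J_b\,\cdot,J_c\,\cdot\rangle$ is skew and self-dual. The Ricci identity therefore turns the second derivatives of $W^+$ into
$$2\sum_{\rm cyclic}\Big(w_c+\frac R{12}\Big)(w_a-w_b)^2=\frac R2w^2-18\det W^+.\qedhere$$
\end{proof}

Now let $(M^4,g,f)$ be a shrinker. Put $\dv_fY=\dv Y-\langle\nabla f,Y\rangle$ and $\Delta_f=\dv_f\nabla$. The following identities are standard; see \cite[Lemma 1]{CRZ}:
\begin{equation}\label{ids}
\begin{gathered}
\Delta f=2-R,\qquad \Delta_ff=2-f,\qquad \nabla R=2Ric(\nabla f),\qquad \Delta_fR=R-2|Ric|^2,\\
\Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl},\qquad \nabla_jR_{ik}-\nabla_iR_{jk}=R_{ijkl}f_l.
\end{gathered}
\end{equation}
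We also use the formula of X. Cao and Tran \cite{CT} and P. Wu \cite{PWu},
\begin{equation}\label{weit}
\tfrac12\Delta_fw^2=|\nabla W^+|^2+w^2-18\det W^+-\tfrac12\Q.
\end{equation}

One has $R\ge0$ by \cite{Chen}. If $d$ is the distance from a minimum point $p$ of $f$, then
\begin{equation}\label{growth}
\tfrac14(d-20)_+^2\le f\le\tfrac14(d+20)^2,\qquad \operatorname{Vol}B_r(p)\le Cr^4,
\end{equation}
with $C$ universal \cite{CZ,HM1}. Let $\nu$ be the probability measure proportional to $e^{-f}dV_g$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Then $\|Ric\|<\infty$ by \cite{MS}, and integrating \eqref{ids} gives $\|Ric\|^2=\frac12\int R\,d\nu\le1$. Li and Wang \cite{LW2} proved that $\|Rm\|<\infty$ on every shrinker. Finally, the Bakry--\'Emery inequality \cite{BE} states that $\|h-\int h\,d\nu\|^2\le2\|\nabla h\|^2$.

\begin{lemma}\label{cutoff}
Suppose that $\dv_fY=\Phi+\Psi$, where $\Phi\ge0$, the negative part of $\Psi$ is $\nu$-integrable, and $|Y|^2\le h^2\Phi$ for some $h\in L^2(\nu)$. Then $\int\Phi\,d\nu+\int\Psi\,d\nu\le0$.
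\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $B_r(p)$, with $|\nabla\chi|\le1/r$. For $0<\delta<1$,
$$\int\chi^2(\Phi+\Psi)\,d\nu=-2\int\chi\langle\nabla\chi,Y\rangle\,d\nu\le\delta\int\chi^2\Phi\,d\nu+\frac{\|h\|^2}{\delta r^2}.$$
Let $r\to\infty$, and then let $\delta\to0$.
\end{proof}

We rely on the following four results.

\begin{proposition}[\cite{WWW}]\label{pWWW}
A four-dimensional shrinker with $\delta W^+=0$ is Einstein or a finite quotient of $\mathbb R^4$, $\mathbb S^3\times\mathbb R$ or $\mathbb S^2\times\mathbb R^2$.
\end{proposition}

By Hitchin's theorem \cite[13.30]{Besse}, an Einstein manifold with $R>0$ and $W^+=0$ is $\mathbb S^4$ or $\mathbb{CP}^2$. So the list in Theorem \ref{thmA} follows from $\nabla W^+=0$.

\begin{proposition}[\cite{HM1,HM2}]\label{pHM}
Let $(M_i^4,g_i,f_i)$ be shrinkers with $\mu\ge-\Lambda$, based at minimum points $p_i$ of $f_i$. On $B_r(p_i)$, the integral of $|Rm|^2$ is at most $C(r,\Lambda)$, and balls of radius $\rho\le1$ have volume at least $\kappa(r,\Lambda)\rho^4$. A subsequence converges in the pointed Gromov--Hausdorff sense to an orbifold shrinker with isolated singularities, and the convergence is smooth away from a locally finite set.
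\end{proposition}

\begin{proposition}[{\cite[Corollary 1.4]{LZ}}]\label{pLZ}
Let $\bar M$ be a four-dimensional shrinker with nonnegative curvature operator. Every four-dimensional shrinker sufficiently close to $\bar M$ in the pointed Gromov--Hausdorff topology is isometric to $\bar M$.
\end{proposition}

This statement combines the work of Li and Zhang with earlier theorems, among them those of Yokota \cite{Yok}, Kr\"oncke \cite{Kro}, Li and Wang \cite{LW3}, and Colding and Minicozzi \cite{CM}.

\begin{proposition}[\cite{And,BKN,Kron}]\label{pK}
Let $N^4$ be complete, non-flat and Ricci-flat, with $W^+=0$, Euclidean volume growth and $\int|Rm|^2<\infty$. Then $\pi_1(N)$ is finite, and the universal cover is a hyperk\"ahler ALE space. This cover contains an embedded two-sphere that is holomorphic for one of its parallel complex structures.
\end{proposition}

It will be useful to consider the metric $\hat g=e^{-f}g$, as in \cite{HM2}. By \eqref{soliton}, its Schouten tensor $\frac12(\widehat{Ric}-\frac16\hat R\hat g)$ equals
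$$\Big(\frac14-\frac R{12}-\frac18|\nabla f|^2\Big)g+\frac14df\otimes df.$$
Hence its curvature operator is
\begin{equation}\label{conf}
\widehat{Rm}=e^{f}\Big[W+\Big(\frac12-\frac R6\Big)\mathrm{Id}+O(|\nabla f|^2)\Big].
\end{equation}
On $B_r(p)$, the metric $\hat g$ is uniformly equivalent to $g$ and has bounded Ricci curvature. In the setting of Proposition \ref{pHM}, small balls therefore have volume comparable to $\rho^4$ and satisfy a uniform Sobolev inequality.

We end the section with the examples used in Remark \ref{sharp}. They come from Calabi's ansatz, as in \cite{FIK}. Let $\eta$ be the Hopf connection form on $\mathbb S^3$, scaled so that $d\eta$ is the area form of the unit sphere $\mathbb S^2$. The metric
$$g=\frac{dx^2}{\varphi}+\varphi\,\eta^2+x\,g_{\mathbb S^2},\qquad\varphi=\frac{P(x)}x,$$
is K\"ahler, and $x^{-2}g$ is K\"ahler for the opposite orientation. It solves \eqref{soliton} with $f=mx+\mathrm{const}$ exactly when
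\begin{equation}\label{ode}
P'-mP=2x-x^2.
\end{equation}
In that case $W^\pm=\frac{s^\pm}{12}\operatorname{diag}(2,-1,-1)$, where
$$s^+=R=\frac{2-P''}x,\qquad s^-=R+\frac{6P'}{x^2}-\frac{12P}{x^3},\qquad|\Rc|^2=\frac{m^2}4\Big(\varphi'-\frac\varphi x\Big)^2.$$
For either orientation, with $s$ the corresponding function,
$$w^2=\frac{s^2}{24},\qquad18\det W^+=\frac{s^3}{48},\qquad\Q=\frac s6|\Rc|^2.$$
At a simple zero $x_0>0$ of $P$, the metric closes up along a two-sphere with cone angle $2\pi|2-x_0|$.

\begin{example}\label{ex1}
For $t\ge\sqrt2$ put $m=1+\frac{t^2}{2(t+1)}$ and $y=mx$. Then
$$P=m^{-3}\big(y^2-2(m-1)(y+1)\big)$$
solves \eqref{ode}, vanishes at $y=t$, and is positive for $y>t$. The zero $x_0=t/m$ increases from $1$ to $2$ as $t$ goes from $\sqrt2$ to $\infty$. Choosing $x_0=2-1/k$ with $k\in\mathbb N$ gives a complete orbifold shrinker. For $k=1$ it is the smooth soliton of \cite{FIK}. We have
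$$R=\frac{t^2}{(t+1)y}<1,\qquad|\Rc|=\frac R2\Big(1+\frac2y\Big).$$
In the complex orientation, $\nabla W^+\ne0$, $0<\Q\le|\Rc|^2$, and
$$\frac{w^2-\sqrt6w^3}{\Q}=\frac{2-R}{2R}\Big(1+\frac2y\Big)^{-2}\ge\frac12-\frac1{t+2},$$
because the middle expression increases with $y$. The lower bound equals $(\sqrt2-1)/2$ for $k=1$ and tends to $\frac12$ as $k\to\infty$.
\end{example}

\begin{example}\label{ex2}
The solution of \eqref{ode} with $P(0)=0$ is
$$P=x^2+\frac{m-1}3x^3+\frac{m(m-1)}{12}x^4+\frac{m^2(m-1)}{60}x^5+O(m^3x^6).$$
For $m=0$ it gives $\mathbb{CP}^2$. Its first positive zero is $x_0=3+\frac34m+O(m^2)$. So there are arbitrarily small $m\ne0$ for which $x_0-2=j/k$ is rational. Dividing the Hopf fibres by $\mathbb Z_j$ then gives a compact orbifold shrinker. Uniformly on $[0,x_0]$,
$$R=2+O(m),\qquad s^-=\frac{m^2x^2}{30}(1+O(m)),\qquad|\Rc|^2=\frac{m^2x^2}{36}(1+O(m)).$$
Take the orientation opposite to the complex one. Then $\nabla W^+\ne0$ and $w=O(m^2)$. For each fixed $\gamma$,
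$$\Big(\gamma+(1-\gamma)\frac R2\Big)w^2-18\det W^+=\Big(\frac3{10}+O(m)\Big)\Q,\qquad\Q\ge0.$$
Hence the integrand of \eqref{hypB} is nonnegative whenever $\theta<\frac35$ and $m$ is small.
\end{example}

\section{Proof of Theorem \ref{thmA}}\label{secA}

Apply Lemma \ref{cutoff} to \eqref{weit}, with $Y=\frac12\nabla w^2$, $\Phi=|\nabla W^+|^2$ and $h=w$. This shows that \eqref{hyp} implies $\|\nabla W^+\|^2\le\varepsilon\|\Rc\|^2$. Theorem \ref{thmA} is therefore a consequence of the following statement.

\begin{theorem}\label{thmA1}
For every $\Lambda>0$ there is $\varepsilon>0$ such that an oriented four-dimensional shrinker with $\mu\ge-\Lambda$ and $\|\nabla W^+\|^2\le\varepsilon\|\Rc\|^2$ has $\nabla W^+=0$. For noncompact shrinkers it suffices to assume $\|\nabla W^+\|^2\le\varepsilon$.
\end{theorem}

\begin{proof}
Suppose not. Then there are shrinkers $(M_i,g_i,f_i)$ with $\mu\ge-\Lambda$ and $\nabla W_i^+\not\equiv0$ that satisfy one of the two assumptions with $\varepsilon_i\to0$. In either case $\|\nabla W_i^+\|\to0$. Pass to a limit $(M_\infty,g_\infty,f_\infty)$ as in Proposition \ref{pHM}. The limit has $\nabla W^+=0$, so $|W^+|$ is a constant $\bar w$ on $M_\infty$.

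After taking a further subsequence, the convergence is smooth except at a locally finite set of \emph{concentration points}, near which $\sup|Rm_{g_i}|\to\infty$. Constants below may depend on $\Lambda$ and on the bounded region considered, but not on $i$. We often omit the index $i$.

\medskip
\noindent\emph{Step 1. The functions $w_i$ are locally uniformly bounded. Moreover, if $y_i\to q\in M_\infty$, then}
\begin{equation}\label{semi}
\limsup\Big(w_i-\frac{R_i}{\sqrt{24}}\Big)(y_i)\le\bar w-\frac{R_\infty(q)}{\sqrt{24}},\qquad\liminf R_i(y_i)\ge R_\infty(q).
\end{equation}

By \eqref{weit}, \eqref{alg} and Kato's inequality,
$$\Delta_fw\ge w-\sqrt6w^2-\tfrac1{\sqrt6}|\Rc|^2$$
in the weak sense. At the zeros of $w$ this is justified by working with $(w^2+\delta)^{1/2}$ and letting $\delta\to0$. Also $\Delta_fR=R-\frac12R^2-2|\Rc|^2$. The Ricci terms cancel in $u=w-R/\sqrt{24}$ (compare \cite{CRW}), leaving
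\begin{equation}\label{ueq}
\Delta_fu\ge\Big(1-\frac R2-\sqrt6\,w\Big)u.
\end{equation}

Locally, $R$ and $|\nabla f|$ are bounded by \eqref{growth}. The function $w$ is locally bounded in $W^{1,2}$, by Proposition \ref{pHM} and the assumption, and hence in $L^4$. So the coefficient in \eqref{ueq} is bounded in $L^4$, and Moser iteration bounds $u_+$. This bounds $w$.

It follows that $v=u$ and $v=-R$ both satisfy $\Delta_fv\ge-C$. For any constant $k$ and small $\rho$, the mean value inequality gives
$$v(y_i)\le k+C\Big(\rho^{-4}\int_{B_\rho(y_i)}(v-k)_+^2\Big)^{1/2}+C\rho^2.$$
Take $k=v_\infty(q)$, where $v_\infty$ is the corresponding continuous function on $M_\infty$. The functions $v$ are bounded, and they converge smoothly to $v_\infty$ outside sets of arbitrarily small volume. Letting $i\to\infty$ and then $\rho\to0$ proves \eqref{semi}.

\medskip
\noindent\emph{Step 2. Every concentration point $q$ satisfies $R_\infty(q)+2\sqrt6\,\bar w\ge3$.}

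Choose $x_i\to q$ maximizing $|Rm_{g_i}|$ on a fixed small neighbourhood of $q$, and let $K_i\to\infty$ be the maximum. The metrics $K_ig_i$, based at $x_i$, are noncollapsed solitons with bounded curvature, and their potentials have gradients tending to zero. By Shi's estimates they subconverge smoothly to a complete non-flat manifold $(N,h)$.

Since $R_i$ and $w_i$ are bounded, $h$ has $R=0$ and $W^+=0$. The rescaled equation for $\Delta_fR$ then shows that $h$ is Ricci-flat. By Proposition \ref{pHM}, $N$ has Euclidean volume growth and $\int|Rm|^2<\infty$.

The orbifold group at $q$ is nontrivial. Otherwise, balls of small fixed radius about $x_i$ would have almost Euclidean volume, and Bishop--Gromov comparison for $\hat g_i$ would force $N$ to be $\mathbb R^4$. As the singularity is isolated, $\nabla f_\infty(q)=0$, and so $f_\infty(q)=R_\infty(q)$. Combining this with $R_i+|\nabla f_i|^2=f_i$ and \eqref{semi}, we find that for every sequence $y_i\to q$,
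\begin{equation}\label{atq}
R_i(y_i)\to R_\infty(q),\qquad|\nabla f_i|(y_i)\to0,\qquad\limsup w_i(y_i)\le\bar w.
\end{equation}

Suppose that $R_\infty(q)+2\sqrt6\,\bar w<3$. By \eqref{alg} and \eqref{atq}, there is $c>0$ such that, along every such sequence and for large $i$,
\begin{equation}\label{pos}
W^++\Big(\frac12-\frac R6\Big)\mathrm{Id}\ \ge\ \frac16\big(3-R-2\sqrt6\,w\big)\mathrm{Id}\ \ge\ c\,\mathrm{Id}.
\end{equation}
In view of \eqref{conf}, the metrics $\hat g_i$ then satisfy the curvature inequality that Fine \cite{Fine} showed to be incompatible with a limit such as $N$. We include a direct argument.

Let $\omega_1,\omega_2,\omega_3$ be a parallel frame of $\Lambda^+$ on the universal cover of $N$. By Proposition \ref{pK}, we may assume that this cover contains a $J_1$-holomorphic sphere. Project the sphere to $N$ and transfer it to $M_i$. This gives immersions $\iota_i:\mathbb S^2\to M_i$ whose images shrink to $q$. Their area forms are $K_i^{-1}(1+o(1))\,dA_h$.

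Give $\iota_i^*\Lambda^+$ the Levi-Civita connection of $\hat g_i$. Its curvature $F_i$ is a two-form on $\mathbb S^2$ with values in $\mathfrak{so}(3)\cong\Lambda^+$. Let $\tau$ be the $g_i$-unit tangent bivector of $\iota_i$. By \eqref{conf}, up to a fixed nonzero factor,
\begin{equation}\label{Fi}
F_i=K_i^{-1}\Big[\Big(W^++\Big(\frac12-\frac R6\Big)\mathrm{Id}\Big)\tau^++o(1)\Big]dA_h.
\end{equation}

Use polar coordinates $(\vartheta,\psi)\in[0,\pi]\times\mathbb S^1$. At the north pole choose frames converging to $(\omega_a)$, and extend them by parallel transport along the meridians. The metrics $K_ie^{f_i(x_i)}\hat g_i$ converge smoothly to $h$, so the extended frames converge uniformly to $(\omega_a)$. In these frames $\tau^+$ converges to a nonzero constant multiple of $\omega_1$, because the limiting sphere is holomorphic. By \eqref{pos} and \eqref{Fi}, the first component of $F_i$ has a fixed sign, and
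\begin{equation}\label{low}
\Big|\int_{\mathbb S^2}F_i\Big|\ge c'K_i^{-1}\qquad\text{for some }c'>0.
\end{equation}

On the other hand, in these frames the connection form is $a\,d\psi$, where $a=\int_0^\vartheta(F_i)_{\vartheta\psi}\,d\vartheta=O(K_i^{-1})$. The circle $\vartheta=\pi$ is mapped to a point, so its holonomy is trivial. Expanding the holonomy gives
$$\mathrm{Id}=\mathrm{Id}-\int_0^{2\pi}a(\pi,\psi)\,d\psi+O(K_i^{-2})=\mathrm{Id}-\int_{\mathbb S^2}F_i+O(K_i^{-2}).$$
This contradicts \eqref{low}.

\medskip
\noindent\emph{Step 3. One of the following holds:}
\begin{enumerate}
\item[(A)] $R_\infty+2\sqrt6\,\bar w\le2$ \emph{everywhere};
\item[(B)] $f_\infty\equiv2$ \emph{and} $\bar w=1/\sqrt6$.
\end{enumerate}

All quantities in this step refer to $M_\infty$. Suppose first that $\bar w>0$. Then the metric is locally K\"ahler, and $R=2\sqrt6\,\bar w$ is constant. If $f$ is constant, then $f=R=2$, and (B) holds. Otherwise, at a point where $\nabla f\ne0$, the Ricci tensor annihilates $\nabla f$ and $J\nabla f$. There $|Ric|^2=R^2/2$. Since $R=2|Ric|^2$, we get $R=1$, and (A) holds.

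Now suppose that $\bar w=0$. We must show that $R\le2$. The argument adapts those of \cite{CW,NW,PW} to the orbifold. By the strong maximum principle, we may assume that $R>0$.

Let $C_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}-\frac16(g_{jk}\nabla_iR-g_{ik}\nabla_jR)$ be the Cotton tensor. Since $W^+=0$, the tensor $D_{ijk}=C_{ijk}+W_{ijkl}f_l$ is anti-self-dual in $i,j$. Take a frame that diagonalizes $Ric$, with eigenvalues $\lambda_i$. By \eqref{ids}, $D_{ijk}=0$ when $i,j,k$ are distinct, and
$$D_{ijj}=\tfrac16(\lambda_i+3\lambda_j-R)f_i\qquad(i\ne j).$$
Anti-self-duality equates $D_{ijj}$, up to sign, with a component whose indices are distinct. So $D_{ijj}=0$. Consequently, wherever $\nabla f\ne0$, the Ricci eigenvalues are $(a,b,b,b)$, with $Ric(\nabla f)=a\nabla f$.

At such points the Weyl tensor does not contribute to $R_{ikjl}R_{ij}R_{kl}$, which equals $2a^2b-ab^2+3b^3$. Hence
$$E:=|Ric|^4-R\,R_{ikjl}R_{ij}R_{kl}=a^2(a-b)^2.$$
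On the interior of $\{\nabla f=0\}$ the metric is Einstein and $E=0$. Thus $E\ge0$ everywhere. For $T=Ric/R$, the identities \eqref{ids} give
$$\tfrac12\dv_f\big(R^2\nabla|T|^2\big)=R^2|\nabla T|^2+\frac{2E}R.$$

By Fatou's lemma, $R|T|=|Ric|$ lies in $L^2(\nu)$. Lemma \ref{cutoff} holds on orbifolds with the same proof, and it yields $\nabla T=0$ and $E=0$. So either the metric is Einstein, or $a=0$ wherever $\nabla f\ne0$. In both cases $R$ is constant. Then $R=2|Ric|^2\ge R^2/2$, which gives $R\le2$.

\medskip
\noindent\emph{Step 4. Case {\rm(A)} is impossible.}

By Step 2 there are no concentration points, so $M_\infty$ is a smooth shrinker. If it is Einstein with $R=2$, then (A) forces $\bar w=0$. By Proposition \ref{pWWW} and Hitchin's theorem, $M_\infty$ is $\mathbb S^4$, $\mathbb{CP}^2$, or a finite quotient of $\mathbb R^4$, $\mathbb S^3\times\mathbb R$ or $\mathbb S^2\times\mathbb R^2$. These spaces are locally symmetric and have nonnegative curvature operator. By Proposition \ref{pLZ}, $M_i$ is isometric to $M_\infty$ for large $i$. This contradicts $\nabla W_i^+\not\equiv0$.

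\medskip
\noindent\emph{Step 5. Case {\rm(B)} is impossible.}

By \eqref{growth}, $M_\infty$ is compact. So for large $i$ the manifolds $M_i$ are compact with bounded diameter, and the assumption in force is $\|\nabla W^+\|^2\le\varepsilon_i\|\Rc\|^2$. Moreover, $\phi=f_i-2$ tends to zero uniformly. By Step 1, $w_i$ is uniformly bounded, and so $\|w_i\|^2\to\frac16$.

Write $S=\nabla W^+$ and $G=w^2-18\det W^+$. Since $\Delta_f\phi=-\phi$, integration by parts and Bochner's formula give
\begin{equation}\label{phi}
\int\phi\,d\nu=0,\qquad\|\nabla f\|=\|\phi\|,\qquad\|\Rc\|^2\le\|\nabla^2f\|^2=\tfrac12\|\phi\|^2.
\end{equation}
Since $R=2+\phi-|\nabla f|^2$, formula \eqref{divZ} reads
$$\tfrac12\phi w^2=\dv Z-|S_0|^2+\tfrac32|S_1|^2-G+\tfrac12|\nabla f|^2w^2.$$

Multiply this by $\phi$ and integrate with respect to $\nu$. As $w$ is bounded, $|Z|+|\nabla G|+|\nabla w^2|\le C|S|$. Hence
$$\Big|\int\phi\,\dv Z\,d\nu\Big|=\Big|\int(1-\phi)\langle Z,\nabla f\rangle\,d\nu\Big|\le C\|\phi\|\,\|S\|.$$
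The Bakry--\'Emery inequality, applied to $G$ and to $w^2$, gives
$$\Big|\int\phi\,G\,d\nu\Big|\le C\|\phi\|\,\|S\|,\qquad\int\phi^2w^2\,d\nu\ge\|w\|^2\|\phi\|^2-C\|\phi\|\,\|S\|.$$
Altogether,
$$\big(\tfrac12\|w\|^2-C\sup|\phi|\big)\|\phi\|^2\le C\|\phi\|\,\|S\|+C\|S\|^2.$$
The coefficient on the left tends to $\frac1{12}$, so $\|\phi\|\le C\|S\|$ for large $i$. By \eqref{phi},
$$\|S\|^2\le\varepsilon_i\|\Rc\|^2\le C\varepsilon_i\|S\|^2.$$
Thus $S\equiv0$ for large $i$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{alg}, condition (a) implies \eqref{hyp}.

Assume (b). By \eqref{weit} and Kato's inequality, on the set $\{w>1/\sqrt6\}$ we have
$$w\,\Delta_fw\ge w^2-\sqrt6w^3-\tfrac12\Q\ge\frac{2\varepsilon}{1-2\varepsilon}\big(\sqrt6w^3-w^2\big)>0.$$
Put $v=(w-1/\sqrt6)_+$ and apply Lemma \ref{cutoff} to $Y=v\nabla v$, with $\Phi=|\nabla v|^2$, $\Psi=v\Delta_fw$ and $h=v$. This gives $v\equiv0$. Then $\Q\le\frac13|\Rc|^2$ by \eqref{alg}, so (a) holds.

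Assume (c). Then $w^2-\sqrt6w^3\ge0$ and $\frac12\Q\le\varepsilon|\Rc|^2$, so again (a) holds. On the spaces listed in Theorem \ref{thmA}, $w$ equals $0$, $1/\sqrt{24}$ or $1/\sqrt6$. Since $\varepsilon<\frac15$, we must have $w=0$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

The idea is to combine the soliton formula \eqref{weit} with the formula \eqref{divZ}, which holds for every metric. The same two formulas underlie the integral identities of \cite{CT} on closed solitons.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $S=\nabla W^+$ and $\xi=\nabla f\otimes W^+$, so that $|\xi|=w|\nabla f|$. By \eqref{weit}, \eqref{divZ} and \eqref{ids},
\begin{align*}
\dv_f\big(\tfrac12\nabla w^2\big)&=|S_0|^2+|S_1|^2+w^2-18\det W^+-\tfrac12\Q,\\
\dv_fZ&=|S_0|^2-\tfrac32|S_1|^2-\langle S_0,\xi_0\rangle+\tfrac32\langle S_1,\xi_1\rangle+\tfrac R2w^2-18\det W^+,\\
\dv_f(w^2\nabla f)&=2\langle S_0,\xi_0\rangle+2\langle S_1,\xi_1\rangle-|\xi|^2+(2-R)w^2.
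\end{align*}
Let $\sigma=(5\theta-3)/2\ge0$, and consider
$$Y=\frac\theta2\nabla w^2+(1-\theta)Z+\frac{\gamma-\theta}2w^2\nabla f.$$
For every vector $v$,
\begin{equation}\label{Y}
\langle Y,v\rangle=\Big\langle S_0+\sigma S_1+\frac{\gamma-\theta}2\xi,\ v\otimes W^+\Big\rangle.
\end{equation}
Moreover $\dv_fY=\Phi+\Psi$, where $\Psi$ is the expression in square brackets in \eqref{hypB} and
$$\Phi=|S_0|^2+(\gamma-1)\langle S_0,\xi_0\rangle+\sigma|S_1|^2+(\gamma-\sigma)\langle S_1,\xi_1\rangle+\frac{\theta-\gamma}2|\xi|^2.$$

We complete the squares using Lemma \ref{lemD}(2). If $\theta>\frac35$, then
$$\Phi=\Big|S_0-\frac{1-\gamma}2\xi_0\Big|^2+\sigma\Big|S_1-\frac{\sigma-\gamma}{2\sigma}\xi_1\Big|^2+\frac14\Big(\theta-\gamma^2\,\frac{3\theta-1}{5\theta-3}\Big)|\xi|^2.$$
If $(\gamma,\theta)=(0,\frac35)$, then $\sigma=0$ and
$$\Phi=\big|S_0-\tfrac12\xi_0\big|^2+\tfrac3{20}|\xi|^2.$$

For $(\gamma,\theta)=(1,1)$ we have $\Phi=|S|^2$. In all the other cases of the theorem,
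$$\Phi\ge c\,\big(|S_0|^2+\sigma|S_1|^2+|\xi|^2\big)\qquad\text{for some }c>0.$$
By \eqref{Y}, in every case $|Y|^2\le Cw^2\Phi$. Since $w\in L^2(\nu)$, Lemma \ref{cutoff} and \eqref{hypB} give $\Phi\equiv0$. For $(\gamma,\theta)=(1,1)$ this says that $\nabla W^+=0$.

In the other cases we obtain $S_0=0$ and $w\nabla f=0$. On the open set $\{w>0\}$ the metric is then Einstein, so $\delta W^+=0$ and $S_1=0$ there. Thus $S$ vanishes on this set and on the interior of its complement, hence everywhere. In particular $w$ is constant, and either $W^+\equiv0$ or $\nabla f\equiv0$. Proposition \ref{pWWW} and Hitchin's theorem now give the classification.
\end{proof}

\end{document}
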